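\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\vec{\Phi}}
\newcommand{\Hv}{\vec{H}}
\newcommand{\w}{\vec{w}}
\newcommand{\D}{\nabla}
\newcommand{\dv}{\,d\mathrm{vol}}
\newcommand{\s}[2]{\langle #1,#2\rangle}
\newcommand{\Ind}{\mathrm{Ind}_W^0}
\DeclareMathOperator{\Hess}{Hess}
\title{A Short Proof of the Morse Index Stability\\ of Willmore Immersions}
\author{Claude}
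\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A. Michelat and T. Rivi\`ere (\cite{MR}) proved that the Morse index plus the nullity of Willmore immersions is upper semi-continuous under bubble convergence. They assumed that the limits are unbranched and that a residue is small compared to the length of each shrinking geodesic. We give a short proof of their theorem, in every codimension, which does not need the hypothesis on the residue. The curvature in the necks is estimated by a single blow-up argument, based on the sign of the flux associated with dilations. The second derivative is then controlled by the one-dimensional Hardy inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Throughout, $\Sigma$ is a closed connected oriented surface and $n\geq 3$. An immersion $\F:\Sigma\to\R^n$ has induced metric $g$, second fundamental form $A$, mean curvature vector $\Hv=\frac12\mathrm{tr}_gA$ and Willmore energy
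\[
W(\F)=\int_\Sigma|\Hv|^2\dv_g .
\]
This energy is invariant under the M\"obius transformations that keep the surface in $\R^n$. Its critical points, the \emph{Willmore immersions}, are the solutions of
\begin{equation}\label{willmore}
\Delta_g^N\Hv+\sum_{i,j=1}^2\s{A_{ij}}{\Hv}A_{ij}-2|\Hv|^2\Hv=0,
\end{equation}
where $\Delta_g^N$ is the Laplacian of the normal bundle and $A_{ij}=A(e_i,e_j)$ in an orthonormal tangent frame. At such an immersion, the second derivative $Q_{\F}$ of $W$ is a quadratic form on normal fields with discrete spectrum. We write
\[
\Ind(\F)=\mathrm{Ind}_W(\F)+\mathrm{Null}_W(\F)
\]
for the number of its non-positive eigenvalues, counted with multiplicity.

\subsection{Stability of the Index}

A sequence of Willmore immersions of bounded energy may split into several pieces joined by long necks. Michelat and Rivi\`ere \cite[Theorem A]{MR} showed that $\Ind$ is then eventually bounded by the sum of its values on the pieces, under two assumptions. The pieces must be unbranched, and
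\begin{equation}\label{residue}
\limsup_{k\to\infty}\max_l\frac{|\vec\gamma_1(\F_k,\gamma_k^l)|}{\mathscr{L}(\gamma_k^l)}\leq\Lambda_n .
\end{equation}
Here the $\gamma_k^l$ are the shrinking geodesics, $\mathscr L$ is their length, $\vec\gamma_1$ is the residue associated with rotations, and $\Lambda_n>0$ is a small constant.

Their proof follows the method of Da Lio, Gianocca and Rivi\`ere \cite{DGR}. It uses energy quantization in the Lorentz space $L^{2,1}$, weighted Wente estimates, the fourth-order inequalities of a companion paper \cite{MR2}, a weighted eigenvalue problem, and a separate study of the residues in collars. The proof given here needs none of these. It has three steps.

\textbf{Step 1: Decay of the curvature.} If the curvature decays too slowly along a neck, then somewhere the neck looks like the graph of a small multiple of $x\log|x|$. The flux of the conservation law for dilations is positive on this profile. We cut the surface along this neck and along others whose flux is asymptotically non-negative. Since the surface is closed, the fluxes add up to zero, which is a contradiction.

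\textbf{Step 2: A Hardy inequality.} The leading term of $2Q_{\F}(\w)$ can be taken to be $\int|\D^2\w|^2$, which dominates the Dirichlet energy of the scalar function $|\D\w|$. Hardy's inequality on an interval and Step 1 show that the other terms do not concentrate in the necks.

\textbf{Step 3: Counting dimensions.} By weak compactness, a space of non-positive variations passes to the limit without losing dimension.

\subsection{Bubble Convergence}

Apart from textbook material, we only use the standard decomposition by which bubbles are defined. On a cylinder $[0,T]\times S^1$, where $S^1=\R/2\pi\mathbb Z$, we denote by
\[
\tau(t)=\min\{t,T-t\}
\]
the distance to the boundary.

\begin{theorem}[Bubble-neck decomposition, \cite{BR,LR2}]\label{decomposition}
Let $\F_k:\Sigma\to\R^n$ be Willmore immersions of bounded energy. After passing to a subsequence, there are finitely many closed connected Riemann surfaces $\Sigma^j$ with finite sets of punctures $S^j$ such that the following holds. Let the \emph{core} $K^j\subset\Sigma^j$ be the complement of small disjoint open coordinate discs centred at the punctures.
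\begin{enumerate}
\item[\rm(D1)] For each $k$, up to a diffeomorphism, $\Sigma$ is obtained by joining the boundary circles of the cores in pairs by cylinders $[0,T_k]\times S^1$, called \emph{necks}. The pairing does not depend on $k$. On each neck, $T_k\to\infty$ and $g_k=e^{2\lambda_k}(dt^2+d\theta^2)$. Using polar coordinates with $|z|=e^{-\tau}$, we regard the union of $K^j$ and the adjacent half necks as a subset of $\Sigma^j\setminus S^j$.
\item[\rm(D2)] There are $c_k^j\in\R^n$ and $s_k^j>0$ such that $(\F_k-c_k^j)/s_k^j$ converges in $C^\infty_{\mathrm{loc}}(\Sigma^j\setminus S^j)$ to a conformal Willmore immersion $\F^j$, called a \emph{piece}.
\item[\rm(D3)] For each neck, suitably directed, there is an integer $\mu\geq1$ with the following property. If $\tau(t_k)\to\infty$, then the maps $\F_k(t_k+t,\theta)$, composed with similarities of $\R^n$, converge in $C^\infty_{\mathrm{loc}}(\R\times S^1)$ to $e^{\mu(t+i\theta)}\in\C=\R^2\times\{0\}$.
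\item[\rm(D4)] The pieces defined on the components of the nodal limit of $(\Sigma,[g_k])$ are called \emph{principal}. The other pieces are defined on spheres. With the necks as edges they form trees, each joined to the principal pieces by one or two necks. Such a piece is a \emph{bubble} if $A\not\equiv0$ and a \emph{ghost} if $A\equiv0$. Every ghost has at least three punctures.
\end{enumerate}
\end{theorem}

See \cite[Section III]{BR} and \cite[Section 2]{LR2} for the construction, and \cite[Appendix]{LYZ} and \cite[Section 2]{SSW} for further accounts. It combines Deligne--Mumford compactness, the uniform bound on the gradient of the conformal factor in \cite{LR1}, and the $\varepsilon$-regularity of \cite{Riv}. One rescales wherever curvature accumulates, until $\int_{[t_k,t_k+1]\times S^1}|A_k|^2\dv\to0$ whenever $\tau(t_k)\to\infty$.

Property (D3) restates this stopping condition. Indeed, the rescaled maps subconverge to a holomorphic immersion $F$ of the cylinder into a plane, and $\log|F'|$ is harmonic with bounded gradient. Hence $F'=ce^{\mu(t+i\theta)}$, where $\mu\in\mathbb Z\setminus\{0\}$ because $F$ is single-valued. This integer does not depend on $t_k$, since $t\mapsto\int_{S^1}\partial_t\lambda_k\,d\theta$ is continuous. The trees in (D4) fill the discs around concentration points and the collars. A flat sphere with one or two punctures is absorbed into a core or a neck.

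Theorem \ref{decomposition} is purely qualitative. It gives no rate of decay in the necks, and does not say that their total energy is small.

\begin{defi}\label{bubble}
We say that $\{\F_k\}$ \emph{bubble converges} to $(\F_\infty^1,\dots,\F_\infty^m,\vec\Psi_1,\dots,\vec\Psi_p,\vec\chi_1,\dots,\vec\chi_q)$ if, up to M\"obius transformations, it has a decomposition as above with principal pieces $\F_\infty^l$ and bubbles $\vec\Psi_i$ and $\vec\chi_j$. A piece $\F^j$ is \emph{unbranched} if, for some M\"obius transformation $M$, the map $M\circ\F^j$ extends to a smooth immersion $\Sigma^j\to\R^n$. We then set $\Ind(\F^j)=\Ind(M\circ\F^j)$.
\end{defi}

This is the setting of \cite[Definition 1.8 and Theorem A]{MR}, with the necks made explicit. As there, the list contains all the non-flat bubbles: the $\vec\Psi_i$ are the compact ones and the $\vec\chi_j$ are the inversions of the others. Ghosts are not listed, and we assume nothing about them. The definition in \cite{MR} also requires the energy identity and the absence of concentration points on the shrinking geodesics. We need neither.

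\subsection{Main Results}

\begin{maintheorem}\label{A}
Let $n\geq3$ and let $\F_k:\Sigma\to\R^n$ be Willmore immersions that bubble converge to unbranched immersions $(\F_\infty^1,\dots,\F_\infty^m,\vec\Psi_1,\dots,\vec\Psi_p,\vec\chi_1,\dots,\vec\chi_q)$. Then
\[
\limsup_{k\to\infty}\Ind(\F_k)\leq\sum_{l=1}^m\Ind(\F_\infty^l)+\sum_{i=1}^p\Ind(\vec\Psi_i)+\sum_{j=1}^q\Ind(\vec\chi_j)<\infty .
\]
\end{maintheorem}

This is \cite[Theorem A]{MR} without the hypothesis \eqref{residue}. It rests on an estimate of the scale-invariant curvature in the necks,
\[
a_k(t)=\max_{\{t\}\times S^1}\left(e^{\lambda_k}|A_k|+e^{2\lambda_k}|\D A_k|\right),
\]
which also holds for branched limits.

\begin{maintheorem}\label{B}
In the setting of Theorem \ref{decomposition}, there is a constant $C$ independent of $k$ such that on every neck
\[
a_k(t)\leq\frac{C}{(1+\tau(t))^2}.
\]
\end{maintheorem}

\begin{rem}
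Theorem \ref{B} gives $\int_{\{\tau\geq R\}}|A_k|^2\dv\leq CR^{-3}$. Hence $W(\F_k)\to\sum_jW(\F^j)$, however the conformal classes degenerate. This identity was known for bounded conformal classes \cite{BR}, under a condition on the residue \cite{LR2}, and for bounded index in $\R^3$ \cite{Mar}. We have not found the unconditional statement in the literature. It does not conflict with the formula for the loss of energy in \cite{LYZ}, which concerns a single cylinder: our proof uses that $\Sigma$ is closed.
\end{rem}

\subsection{Related Work and Perspectives}

The plan of combining an estimate in the necks with a compactness argument for non-positive variations comes from the work on harmonic maps of Yin \cite{Yin1}, Da Lio--Gianocca--Rivi\`ere \cite{DGR} and Hirsch--Lamm \cite{HL}. Yin \cite{Yin2} studied the effect of ghosts on such estimates.

The conservation law for dilations is due to Rivi\`ere \cite{Riv}, and Bernard \cite{Ber} derived it from Noether's theorem. Its flux corresponds to the residue $\gamma_2$ of \cite{MR}. We use it much as the Pohozaev identity is used for harmonic maps.

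The closest work to Section \ref{sec:decay} is that of Li, Yin and Zhou \cite{LYZ}. Using three-circle inequalities, they found the profile $x\log|x|$ in Willmore necks and computed its residue for rotations. Ordering the pieces by their scales appears in \cite{SSW}. Blowing up at the maximum of a weighted norm is a standard device in gluing theory (see \cite{PR}). What we add is the use of the sign of the flux on all the necks of a cut at once, and the scalar argument of Lemma \ref{hardy}.

Michelat \cite{Mic} has extended the method of \cite{MR} to branched limits. Proposition \ref{limit} below holds for such limits too, but we do not compare its right-hand side with the index used in \cite{Mic}.

\section{The First Two Derivatives of the Willmore Energy}

We write $\top$ and $\perp$ for the tangential and normal projections. The symbol $\D$ denotes the connection on tensors with values in the normal bundle, and $\Hess$ is the Hessian for $g$ of a function with values in $\R$ or $\R^n$. Thus $\Hess\F=A$. Norms of tensors are taken with respect to $g$. A star denotes a multilinear expression with universal coefficients in orthonormal tangent and normal frames. For a normal field $\w$, the Gauss and Weingarten formulas give
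\begin{equation}\label{weingarten}
d\w=\D\w+A*\w,\qquad \Hess\w=\D^2\w+A*\D\w+\D A*\w+A*A*\w .
\end{equation}

\subsection{First Variation and the Flux of Dilations}

\begin{lemma}\label{conservation}
If $\F$ is a Willmore immersion, the $1$-form
\[
J=d\s{\Hv}{\F}+2\s{\Hv}{A(\,\cdot\,,\F^\top)}-|\Hv|^2\s{\F}{d\F}
\]
is divergence-free.
\end{lemma}

\begin{proof}
Let $\vec X$ be a compactly supported map into $\R^n$, and set $X_{ij}=\s{d\vec X(e_i)}{e_j}$. Along $\F+s\vec X$, the derivative at $s=0$ of the metric is $X_{ij}+X_{ji}$. The derivative of $\Hv$ has normal part $\frac12(\Delta_g\vec X)^\perp-\sum X_{ij}A_{ij}$. Therefore
\[
0=DW(\F)\cdot\vec X=\int\Big(\s{\Hv}{\Delta_g\vec X}-2\sum_{i,j}\s{\Hv}{A_{ij}}X_{ij}+|\Hv|^2\sum_iX_{ii}\Big)\dv_g .
\]
Take $\vec X=\varphi\,\F$, where $\varphi$ is a test function. The coefficient of $\varphi$ in the integrand is $(2-4+2)|\Hv|^2=0$. What remains is
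\[
0=\int\Big(\s{\Hv}{\F}\Delta_g\varphi-2\s{\Hv}{A(\D\varphi,\F^\top)}+|\Hv|^2\s{\F}{\D\varphi}\Big)\dv_g=-\int J(\D\varphi)\dv_g .\qedhere
\]
\end{proof}

In particular, the \emph{flux} $P=\int_{S^1}J(\partial_t)\,d\theta$ through a neck does not depend on $t$. It depends on the origin of $\R^n$, but it is invariant under dilations and orthogonal maps that fix the origin.

\subsection{Second Variation}

Only the shape of the second derivative will matter. For a normal field $\w$, set
\[
\Theta(\w)=(A\otimes\D\w,\ \D A\otimes\w,\ A\otimes A\otimes\w).
\]

\begin{lemma}
For a smooth compactly supported normal field $\w$, the quantity $Q_{\F}(\w)=\frac{d^2}{ds^2}\big|_{s=0}W(\F+s\w)$ satisfies
\begin{equation}\label{hessian}
2Q_{\F}(\w)=\int\left(|\D^2\w|^2+\mathscr R(\w)\right)\dv_g,\qquad \mathscr R(\w)=\D^2\w*\Theta(\w)+\Theta(\w)*\Theta(\w).
\end{equation}
\end{lemma}

\begin{proof}
By the Gauss equation and the Gauss--Bonnet theorem, $4W$ and $\int|A|^2\dv$ have the same variations. The second fundamental form $A_s$ of $\F+s\w$ is the projection of $A+s\Hess\w$ onto the normal space of $\F+s\w$. Hence
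\[
|A_s|^2\dv_{g_s}=G(d\F+s\,d\w)[A+s\Hess\w]\dv_g .
\]
Here $G(L)$ is a quadratic form that depends smoothly on the injective linear map $L:\R^2\to\R^n$, and $G(d\F)[Y]=|Y^\perp|^2$. The second derivative of this density at $s=0$ is
\[
2|(\Hess\w)^\perp|^2+A*d\w*\Hess\w+A*d\w*A*d\w .
\]
By \eqref{weingarten}, both $A*d\w$ and $\Hess\w-\D^2\w$ are linear in $\Theta(\w)$, which gives \eqref{hessian}.
\end{proof}

\subsection{The Morse Index}

Let $\F$ be a Willmore immersion of a closed surface. By \eqref{hessian} and interpolation, $Q_{\F}$ is a bounded quadratic form on the normal fields of class $W^{2,2}$, and
\begin{equation}\label{garding}
\|\w\|_{W^{2,2}}^2\leq C\,Q_{\F}(\w)+C'\|\w\|_{L^2}^2 .
\end{equation}
So its spectrum is discrete, and the span $E$ of the eigenfields with non-positive eigenvalue has finite dimension $\Ind(\F)$. The form $Q_{\F}$ is non-positive on $E$ and positive definite on the $L^2$-orthogonal complement of $E$. Since the translates of $\F$ are Willmore, the field $\vec v^{\,\perp}$ lies in the kernel of $Q_{\F}$ for every constant $\vec v\in\R^n$.

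Now let $\F$ be a Willmore immersion of any surface, and let $M$ be a M\"obius transformation that is finite on its image. For compactly supported normal fields,
\begin{equation}\label{mobius}
Q_{M\circ\F}(dM(\w))=Q_{\F}(\w).
\end{equation}
Indeed, the density $(|\Hv|^2-K_g)\dv_g$ is M\"obius invariant, the integral of the Gauss curvature $K_g$ does not vary, and the second derivative along a path through a critical point depends only on the velocity of the path.

\section{Pointwise Estimate of the Second Fundamental Form}\label{sec:decay}

From now on we work in the setting of Theorem \ref{decomposition}, with $k$ large and constants independent of $k$. By (D3), we have $(\partial_t\lambda_k,\partial_\theta\lambda_k)\to(\mu,0)$ and $a_k\to0$ along any sequence of points with $\tau\to\infty$. After moving a fixed length at both ends of each neck into the cores, we may therefore assume that
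\begin{equation}\label{slope}
\partial_t\lambda_k\geq\tfrac12,\qquad|\partial_t\lambda_k|+|\partial_\theta\lambda_k|\leq C_0,\qquad a_k\leq1\qquad\text{on all necks}.
\end{equation}
By (D2), this change does not affect the statement of Theorem \ref{B}.

\subsection{The Sign of the Flux}

\begin{lemma}\label{sign}
Let $P_k$ be the flux of $\F_k$ through a given neck. Let $L_k\to\infty$ and $\delta_k>0$ satisfy $e^{-L_k/2}/\delta_k\to0$. Assume that the neck contains a cylinder $[t_k-L_k,t_k+L_k]\times S^1$ on which
\begin{equation}\label{hyp}
a_k\leq C\delta_k\qquad\text{and}\qquad|\F_k|\leq Ce^{\lambda_k}.
\end{equation}
Then, along a subsequence, $P_k/\delta_k^2$ has a non-negative limit. If $a_k(t_k)=\delta_k$ for all $k$, this limit is positive.
\end{lemma}

\begin{proof}
\textbf{Step 1: Normalisation.} Shift $t$ so that $t_k=0$, and write $x=e^{\mu(t+i\theta)}$ and $r=|x|$. The hypotheses and $P_k$ are invariant under linear similarities. By (D3), we may thus assume that $\F_k-b_k\to x$ in $C^\infty_{\mathrm{loc}}(\R\times S^1)$ for some $b_k\in\R^n$. By \eqref{hyp}, $\limsup|b_k|\leq Ce^{\mu t}$ for every $t$, so $b_k\to0$. After a further rotation tending to the identity, the tangent plane of $\F_k$ at $(0,0)$ is $\R^2\times\{0\}$.

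The identity $\D(\F^\perp)=-A(\,\cdot\,,\F^\top)$ and \eqref{hyp} give $\partial_t|\F_k^\perp|\leq C\delta_ke^{\lambda_k}$. Integrating from $-L_k$ and using $\partial_t\lambda_k\geq\frac12$, we obtain
\begin{equation}\label{support}
|\F_k^\perp|\leq C\left(e^{-(t+L_k)/2}+\delta_k\right)e^{\lambda_k}.
\end{equation}

\textbf{Step 2: Linearisation.} Let $\Pi$ be the orthogonal projection onto $\{0\}\times\R^{n-2}$, and let $u_k=\Pi\F_k/\delta_k$. Then $u_k(0,0)$ is bounded by \eqref{support}, $du_k(0,0)=0$, and $\Hess u_k=\Pi A_k/\delta_k$ is locally bounded. So $u_k$ is locally bounded in $C^2$.

By \eqref{willmore} and \eqref{weingarten}, the locally bounded map $h_k=\Hv_k/\delta_k$ solves
\[
\Delta_{g_k}h_k=A_k*dh_k+\D A_k*h_k+A_k*A_k*h_k .
\]
This is a linear system whose lower-order coefficients tend to $0$ in $C^\infty_{\mathrm{loc}}$. Moreover, $\Delta_{g_k}u_k=2\Pi h_k$. By interior elliptic estimates, a subsequence of $u_k$ converges in $C^\infty_{\mathrm{loc}}(\R\times S^1)$ to a map $u$ that is biharmonic for the flat metric $|dx|^2$.

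The normal spaces of $\F_k$ converge smoothly to $\{0\}\times\R^{n-2}$. We also have $\F_k^\top\to r\partial_r$ and $\Pi\F_k^\perp/\delta_k=u_k-du_k(\F_k^\top)$. Consequently,
\begin{equation}\label{linear}
A_k/\delta_k\to\Hess u\qquad\text{and}\qquad\F_k^\perp/\delta_k\to u-r\partial_ru\qquad\text{in }C^\infty_{\mathrm{loc}}.
\end{equation}

\textbf{Step 3: The profile.} By \eqref{support} and \eqref{linear}, $|r\partial_r(u/r)|\leq C$. Hence $|u|\leq Cr(1+|\log r|)$ for all $0<r<\infty$. Since $u$ is biharmonic, its Fourier coefficient of order $l$ in $\theta$ is a combination of $r^{\pm\alpha}$ and $r^{2\pm\alpha}$, where $\alpha=|l|/\mu$, with an additional factor $\log r$ when two exponents coincide. The bound on $u$ allows only the exponent $1$. This exponent occurs only for $\alpha=1$, and it is then double. Therefore
\[
u=B_0x+(\log r)Bx
\]
for some linear maps $B_0,B:\R^2\to\R^{n-2}$.

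\textbf{Step 4: The flux.} For this map,
\[
\tfrac12\Delta u=\frac{Bx}{r^2},\qquad u-r\partial_ru=-Bx,\qquad\Hess u(r\partial_r,r\partial_r)=Bx .
\]
Thus $\s{\Hv_k}{\F_k}/\delta_k^2$ converges smoothly to $-|Bx|^2/r^2$, which does not depend on $t$. Since $\partial_t=\mu r\partial_r$, the three terms of $J$ give
\[
\lim_{k\to\infty}\frac{P_k}{\delta_k^2}=\mu\int_0^{2\pi}(0+2-1)\frac{|Bx|^2}{r^2}\,d\theta=\pi\mu|B|^2\geq0 .
\]
If $B=0$, then $\Hess u=0$, and \eqref{linear} shows that $a_k(0)/\delta_k\to0$. This proves the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

\textbf{Step 1: Choice of a point.} Since $a_k\leq1$, it suffices to bound $\tau^2a_k$. Suppose that, along a subsequence, its maximum over all the necks tends to infinity. We may assume that the maximum is attained in a fixed neck $\mathcal N_0$, at $t=t_k$. Set $\tau_k=\tau(t_k)$ and $\delta_k=a_k(t_k)$. Then
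\begin{equation}\label{maximum}
\tau_k\to\infty,\qquad\delta_k\geq\tau_k^{-2},\qquad a_k\leq(\tau_k/\tau)^2\delta_k\quad\text{on every neck}.
\end{equation}
In particular, $e^{-L_k/2}/\delta_k\to0$ whenever $L_k$ is a fixed positive multiple of $\tau_k$.

We say that a neck goes from $i$ to $j$ if it meets $K^i$ at $t=0$ and $K^j$ at $t=T_k$. Let $\mathcal N_0$ go from $i_0$ to $j_0$. Composing $\F_k$ with a similarity, we arrange that $c_k^{i_0}=0$ and $s_k^{i_0}=1$. All fluxes are taken with respect to this origin.

\textbf{Step 2: Cutting the surface.} Consider a neck from $i$ to $j$. By (D2), on the circle $\{t=0\}$ the function $e^{\lambda_k}$ is comparable to $s_k^i$, and $|\F_k-c_k^i|\leq Cs_k^i$. The same holds on $\{t=T_k\}$ with $j$ in place of $i$. Since $|\partial_t\F_k|=e^{\lambda_k}$ and $\partial_t\lambda_k\geq\frac12$, we get
\begin{equation}\label{position}
|\F_k-c_k^i|\leq Ce^{\lambda_k}\ \text{ on the neck},\qquad|c_k^j-c_k^i|\leq Cs_k^j,\qquad e^{T_k/2}s_k^i\leq Cs_k^j .
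\end{equation}
Hence the numbers $\sigma_k^j=|c_k^j|+s_k^j$ satisfy
\begin{equation}\label{sigma}
\sigma_k^i\leq C\sigma_k^j\qquad\text{and}\qquad\sigma_k^j\leq\sigma_k^i+Cs_k^j .
\end{equation}
Pass to a subsequence along which all the limits
\[
\beta^j=\lim_{k\to\infty}\frac{\log\sigma_k^j}{\tau_k}\in[-\infty,\infty]
\]
exist, and let $I=\{j:\beta^j\leq0\}$. By \eqref{sigma}, a neck that ends in $I$ also starts in $I$. Call a neck \emph{outgoing} if it starts in $I$ and ends outside $I$. The neck $\mathcal N_0$ is outgoing: we have $\beta^{i_0}=0$, while $\beta^{j_0}\geq1$ by \eqref{position} and $T_k\geq2\tau_k$.

The cores with index in $I$ and the necks between them form a compact surface. Its boundary consists of the circles $\{t=0\}$ of the outgoing necks, and $\partial_t$ points outwards on each of them. Lemma \ref{conservation} gives
\begin{equation}\label{balance}
\sum_{\mathcal N\text{ outgoing}}P_k(\mathcal N)=0 .
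\end{equation}

\textbf{Step 3: The signs.} On $\mathcal N_0$, apply Lemma \ref{sign} at $t_k$ with $L_k=\tau_k/2$. The bounds \eqref{hyp} follow from \eqref{maximum}, \eqref{position} and $c_k^{i_0}=0$. Along a subsequence, $P_k(\mathcal N_0)/\delta_k^2$ therefore has a positive limit.

Let $\mathcal N$ be another outgoing neck, from $i$ to $j$, and fix $0<\kappa<\beta^j$. For large $k$, the inequality $\beta^i\leq0$ and \eqref{sigma} give
\[
|c_k^i|\leq e^{\kappa\tau_k/2},\qquad\lambda_k(0,\cdot)<\kappa\tau_k/2,\qquad\lambda_k(T_k,\cdot)\geq\kappa\tau_k .
\]
Set $L_k=\kappa\tau_k/(8C_0)$. By \eqref{slope}, we have $\lambda_k\geq\kappa\tau_k/2$ wherever $t\geq T_k-4L_k$, and in particular $T_k>4L_k$. On $[T_k-3L_k,T_k-L_k]\times S^1$ we thus have $|c_k^i|\leq e^{\lambda_k}$ and $\tau\geq L_k$. By \eqref{position} and \eqref{maximum}, the bounds \eqref{hyp} hold there. Lemma \ref{sign} shows that $P_k(\mathcal N)/\delta_k^2$ has a non-negative limit along a further subsequence.

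Dividing \eqref{balance} by $\delta_k^2$ and letting $k\to\infty$, we reach a contradiction. \qed

\section{Proof of the Main Theorem}

For a normal field $\w$ on a neck, set
\[
f=|\D\w|,\qquad y=e^{-\lambda}|\w|,\qquad\omega=(4+\tau)^{-2}.
\]
The functions $f$ and $y$ and the densities in \eqref{hessian} do not change when $\F$ and $\w$ are multiplied by the same positive constant.

\subsection{A Hardy Inequality in Neck Regions}

\begin{lemma}\label{hardy}
On a neck $[0,T]\times S^1$ with $\partial_t\lambda\geq\frac12$, every smooth normal field satisfies
\[
\int\omega\,(f^2+y^2)\,dt\,d\theta\leq C\int|\D^2\w|^2\dv_g+C\int_{\{\tau\leq1\}}(f^2+y^2)\,dt\,d\theta,
\]
where $C$ is a universal constant.
\end{lemma}

\begin{proof}
By Kato's inequality, almost everywhere,
\[
|\partial_tf|\leq e^\lambda|\D^2\w|\qquad\text{and}\qquad\partial_ty+\tfrac12y\leq f .
\]
Fix $\theta$ and let $\eta=\min\{\tau,1\}$. Hardy's inequality on each half of $[0,T]$ gives
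\[
\int\omega f^2dt\leq\int\frac{(\eta f)^2}{\tau^2}dt\leq4\int|\partial_t(\eta f)|^2dt\leq8\int|\D^2\w|^2e^{2\lambda}dt+8\int_{\{\tau\leq1\}}f^2dt .
\]
Next, $Y=\eta y$ vanishes at both ends and satisfies $\partial_tY+\frac12Y\leq h$, where $h=f+y\mathbf 1_{\{\tau\leq1\}}$. Since $|\omega'|\leq\omega/2$,
\[
\partial_t(\omega Y^2)\leq-\tfrac12\omega Y^2+2\omega Yh .
\]
Integrating and using the Cauchy--Schwarz inequality, we find $\int\omega Y^2dt\leq16\int\omega h^2dt$. It remains to combine the two estimates and integrate in $\theta$.
\end{proof}

\subsection{Passing to the Limit}

The punctured discs of $\Sigma^j\setminus K^j$ are half-infinite cylinders with coordinate $\tau\in(0,\infty)$. We call them the \emph{ends} of $\F^j$. Let $X^j$ be the space of normal fields along $\F^j$ of class $W^{2,2}_{\mathrm{loc}}(\Sigma^j\setminus S^j)$ such that
\[
\|\w\|_{X^j}^2=\int|\D^2\w|^2\dv+\|\w\|_{W^{1,2}(K^j)}^2+\int_{\text{ends}}\omega\,(f^2+y^2)\,d\tau\,d\theta<\infty .
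\]
Theorem \ref{B} says that $a_k\leq C\omega$. Hence
\begin{equation}\label{theta}
|\Theta(\w)|^2\dv\leq C\omega^2(f^2+y^2)\,dt\,d\theta
\end{equation}
on the necks of $\F_k$. By (D2), the same holds on the ends of $\F^j$, where $\lambda$ also has bounded derivatives of first order. So \eqref{hessian} defines a bounded quadratic form $Q^j$ on $X^j$. Let $\nu^j$ be the least codimension of a subspace of $X^j$ on which $Q^j$ is positive definite.

\begin{prop}\label{limit}
We have $\limsup_{k\to\infty}\Ind(\F_k)\leq\sum_j\nu^j$, where the sum runs over all the pieces.
\end{prop}

\begin{proof}
Let $K_R^j$ be the union of $K^j$ and the adjacent parts $\{\tau\leq R\}$ of the necks. On smooth normal fields along $\F_k$, consider the Euclidean norm
\[
\|\w\|_k^2=\int_\Sigma|\D^2\w|^2\dv_{g_k}+\sum_j\|\w/s_k^j\|^2_{W^{1,2}(K_1^j)} .
\]
The last norms are those of maps into $\R^n$, for fixed metrics on the $\Sigma^j$. By Lemma \ref{hardy} and (D2),
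\begin{equation}\label{uniform}
\int_{\text{necks}}\omega\,(f^2+y^2)\,dt\,d\theta\leq C\|\w\|_k^2 .
\end{equation}
Since $\omega\leq R^{-2}$ on $\{\tau\geq R\}$, estimate \eqref{theta} and the Cauchy--Schwarz inequality then give, for $R\geq1$,
\begin{equation}\label{tail}
\int_{\{\tau\geq R\}}|\mathscr R(\w)|\dv_{g_k}\leq\frac CR\|\w\|_k^2 .
\end{equation}

Suppose that $\Ind(\F_k)\geq N$ along a subsequence. Choose linear maps $\xi\mapsto\w_k(\xi)$ from $\R^N$ to the smooth normal fields along $\F_k$ such that
\[
\|\w_k(\xi)\|_k=|\xi|\qquad\text{and}\qquad Q_{\F_k}(\w_k(\xi))\leq0 .
\]
By \eqref{uniform}, \eqref{weingarten} and (D2), the maps $\w_k(\xi)/s_k^j$ are bounded in $W^{2,2}(K_R^j)$ for every $R$. After extracting a subsequence for the vectors of a basis, they converge for all $\xi$, weakly in $W^{2,2}_{\mathrm{loc}}$ and strongly in $W^{1,2}_{\mathrm{loc}}$. The limits $\w^j(\xi)$ are linear in $\xi$ and normal along $\F^j$. They belong to $X^j$ by \eqref{uniform} and lower semi-continuity.

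Fix $\xi$ and omit it from the notation. On $K_R^j$, after rescaling, $\D^2\w_k$ converges weakly in $L^2$ and $\Theta(\w_k)$ converges strongly in $L^2$. Together with \eqref{tail}, this shows that
\[
\int_\Sigma\mathscr R(\w_k)\dv\longrightarrow\sum_j\int\mathscr R(\w^j)\dv .
\]
Since $Q_{\F_k}(\w_k)\leq0$, we deduce that
\[
\sum_j\int|\D^2\w^j|^2\dv\leq\limsup_{k\to\infty}\int_\Sigma|\D^2\w_k|^2\dv\leq-\sum_j\int\mathscr R(\w^j)\dv .
\]
This has two consequences. First, $\sum_jQ^j(\w^j)\leq0$. Second, if all the $\w^j$ vanish, then $\|\w_k\|_k\to0$, and so $\xi=0$.

For each $j$, choose a subspace of $X^j$ of codimension $\nu^j$ on which $Q^j$ is positive definite. If $N>\sum_j\nu^j$, there is $\xi\neq0$ such that each $\w^j(\xi)$ lies in the chosen subspace. By the first consequence, all the $\w^j(\xi)$ vanish. This contradicts the second.
\end{proof}

\subsection{The Contribution of Each Piece}

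\begin{lemma}\label{unbranched}
If $\F^j$ is unbranched, then $\nu^j\leq\Ind(\F^j)$. If in addition $S^j\neq\emptyset$, then $\nu^j\leq\Ind(\F^j)-(n-2)$.
\end{lemma}

\begin{proof}
\textbf{Step 1: Smooth compactly supported fields are dense in $X^j$.} Let $\zeta_R=\zeta(\tau/R)$, where $\zeta$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Since the first derivatives of $\lambda$ are bounded on the ends,
\[
e^\lambda|d\zeta_R|+e^{2\lambda}|\Hess\zeta_R|\leq\frac CR\mathbf 1_{\{R\leq\tau\leq2R\}}\leq C\sqrt\omega .
\]
For $\w\in X^j$, it follows that
\[
\|\w-\zeta_R\w\|_{X^j}^2\leq C\int_{\{\tau\geq R\}}\left(e^{2\lambda}|\D^2\w|^2+\omega\,(f^2+y^2)\right)d\tau\,d\theta\underset{R\to\infty}{\longrightarrow}0 .
\]
The field $\zeta_R\w$ can then be smoothed.

\textbf{Step 2: Filling in the punctures.} Let $\vec\Psi=M\circ\F^j$ be a smooth immersion of $\Sigma^j$. It is Willmore by continuity. For $\w\in X^j$, the field $\widetilde w=dM(\w)$ is normal along $\vec\Psi$. On the ends, the conformal factor of $\vec\Psi$ satisfies $e^{\widetilde\lambda}\leq Ce^{-\tau}$, and $|\widetilde w|=e^{\widetilde\lambda}y$. Hence $\|\widetilde w\|_{L^2(\Sigma^j)}\leq C\|\w\|_{X^j}$. If $\w$ is smooth and compactly supported, \eqref{mobius} and \eqref{garding} give
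\[
Q_{\vec\Psi}(\widetilde w)=Q^j(\w),\qquad\|\widetilde w\|_{W^{2,2}(\Sigma^j)}\leq C\|\w\|_{X^j},\qquad\widetilde w=0\ \text{ on }S^j .
\]
By Step 1 and the embedding $W^{2,2}(\Sigma^j)\subset C^0(\Sigma^j)$, these three statements hold for all $\w\in X^j$.

\textbf{Step 3: Counting.} Let $E$ be the span of the non-positive eigenfields of $Q_{\vec\Psi}$, and let $\pi_E$ be the $L^2$-orthogonal projection onto $E$. If $S^j=\emptyset$, set $Z=\{0\}$. Otherwise, fix $z_0\in S^j$ and set
\[
Z=\{\vec v^{\,\perp}:\vec v\in\R^n\text{ is normal to }\vec\Psi\text{ at }z_0\}.
\]
In this case $Z$ is an $(n-2)$-dimensional subspace of the kernel of $Q_{\vec\Psi}$, and none of its non-zero elements vanishes at $z_0$.

The condition $\pi_E\widetilde w\in Z$ defines a subspace of $X^j$ of codimension at most $\dim E-\dim Z$. On this subspace,
\[
Q^j(\w)=Q_{\vec\Psi}(\widetilde w-\pi_E\widetilde w)\geq0 .
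\]
Equality forces $\widetilde w\in Z$, and then $\widetilde w=0$ because $\widetilde w$ vanishes on $S^j$.
\end{proof}

\begin{lemma}\label{ghost}
If $\F^j$ is a ghost, then $\nu^j\leq n-2$.
\end{lemma}

\begin{proof}
Since $A=0$, we can view $\F^j$ as a holomorphic immersion $F:S^2\setminus S^j\to\C$. It has no essential singularity, because $\partial_\tau\lambda$ is bounded on the ends. So $F$ is a rational function whose poles and ramification points lie in $S^j$.

We claim that $F(S^j)$ contains two distinct points of $\C$. Otherwise, $S^j\subset F^{-1}(\{b,\infty\})$ for some $b\in\C$. Then $S^2\setminus F^{-1}(\{b,\infty\})$ is a finite unramified covering of $\C\setminus\{b\}$, so its Euler characteristic is $0$. Thus $F^{-1}(\{b,\infty\})$ has two elements, whereas $S^j$ has at least three by (D4).

By \eqref{hessian}, $2Q^j(\w)=\int|\D^2\w|^2\dv$. Hence $\nu^j$ is the dimension of the space of fields $\w\in X^j$ with $\D^2\w=0$. Such a field equals $\ell\circ F$ for a real affine map $\ell:\C\to\R^{n-2}$. Near a puncture $z_0$ that is not a pole, we have $e^\lambda\leq Ce^{-\tau}$, so the finiteness of $\int\omega y^2$ forces $\ell(F(z_0))=0$. The affine maps that vanish at two given distinct points form a space of dimension $n-2$.
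\end{proof}

\subsection{End of the Proof}

\begin{proof}[Proof of Theorem \ref{A}]
By \eqref{mobius}, composing $\F_k$ with a M\"obius transformation does not change $\Ind(\F_k)$. We may therefore assume that $\{\F_k\}$ itself has the decomposition of Definition \ref{bubble}.

Consider one of the trees in (D4), with $N_b$ bubbles and $N_g$ ghosts. It has $N_b+N_g-1$ inner necks and is attached by at most two more. Its pieces therefore have at most $2(N_b+N_g)$ punctures in total. A bubble has at least one puncture and a ghost has at least three, so
\[
N_b+3N_g\leq2(N_b+N_g),\qquad\text{that is,}\qquad N_g\leq N_b .
\]
Summing over the trees, we see that there are at most as many ghosts as bubbles. Proposition \ref{limit} and Lemmas \ref{unbranched} and \ref{ghost} now give
\begin{align*}
\limsup_{k\to\infty}\Ind(\F_k)&\leq\sum_{\text{principal}}\Ind(\F^j)+\sum_{\text{bubbles}}\left(\Ind(\F^j)-(n-2)\right)+\sum_{\text{ghosts}}(n-2)\\
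&\leq\sum_{l=1}^m\Ind(\F_\infty^l)+\sum_{i=1}^p\Ind(\vec\Psi_i)+\sum_{j=1}^q\Ind(\vec\chi_j).
\end{align*}
Each term on the right is finite by \eqref{garding}.
\end{proof}

\end{document}
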